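\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nH}{\nabla_H}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\divh}{\operatorname{div}_h}

\begin{document}

\title{Rough Temperatures and Sharp Persistence of Regularity for the Three-Dimensional Primitive Equations without Vertical Thermal Diffusion}
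\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous primitive equations without vertical thermal diffusion in a basin of positive depth $h\in C^3$ with no-slip walls and bottom. For diffusion along the layers $z/h=\mathrm{constant}$, we prove global well-posedness for $H^1$ velocities and $L^2$ temperatures. We then show that $H^s$ regularity persists in every basin for $1\le s\le2$. This removes the hypothesis $\partial_\nu h=0$ from a theorem of Wang and Ziane, and the range cannot be extended past $s=2$. For $H^2$ data the velocity belongs to $L^2_tH^s$ whenever $s\le3$ and $s<1+\pi/\alpha_*$, where $\alpha_*$ is the largest angle between wall and bottom. In every smooth basin with $\alpha_*\ge\pi/2$ this fails at $s=1+\pi/\alpha_*$, even for smooth compactly supported data. Finally, we prove global existence and uniqueness for the Cartesian horizontal Laplacian over arbitrary topography, for bounded temperatures with Dirichlet conditions.
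\end{abstract}

\section{Introduction}

On large scales the ocean and the atmosphere are close to hydrostatic balance, and their motion is modeled by the primitive equations. Heat is mixed much more efficiently in the horizontal directions than in the vertical one, which leads to models without vertical thermal diffusion. We study such a model in the basin
\[
\Omega=\{(x,z):x\in M,\ -h(x)<z<0\},
\]
where $M\subset\mathbb R^2$ is a bounded connected $C^3$ domain and $h\in C^3(\overline M)$ is positive. The top, bottom and side of $\Omega$ are $\Gamma_t$, $\Gamma_b$ and $\Gamma_s$, and $\nu$ is the outward unit normal to $\partial M$. The velocity $(v,w)$, the pressure $p$ and the temperature $T$ satisfy
\begin{gather}
v_t+(v\cdot\nH)v+w\dz v-\Delta v+f_0k\times v+\nH p=0,\label{eq:mom}\\
\dz p+T=0,\qquad \nH\cdot v+\dz w=0,\\
T_t+v\cdot\nH T+w\dz T+A_hT=0,\label{eq:temp}
\end{gather}
with initial data $(v_0,T_0)$ and boundary conditions
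\begin{equation}\label{eq:bc}
v|_{\Gamma_b\cup\Gamma_s}=0,\qquad \dz v|_{\Gamma_t}=0,\qquad w|_{\Gamma_t\cup\Gamma_b}=0,\qquad T|_{\Gamma_s}=0.
\end{equation}
Here $f_0$ is a constant and $k\times v=(-v_2,v_1)$. The operator $A_h$ is the topography-adapted diffusion of Wang and Ziane \cite{WZ}:
\[
A_h=X^*X,\qquad X=\nH+\frac zh\nH h\,\dz .
\]
For constant depth, $A_h=-\Delta_H$.

We identify functions on $\Omega$ with functions on $M\times(-1,0)$ through $\sigma=z/h(x)$. This preserves $H^s$ for $0\le s\le3$. The operator $X$ is the gradient in $x$ at fixed $\sigma$, so it commutes with $\ds=h\dz$. With $\divh F=h^{-1}X\cdot(hF)$ we have $A_h=-\divh X$ and
\[
L_v:=v\cdot\nH+w\dz=v\cdot X+\omega\ds,\qquad \omega=\omega(v)=-\int_{-1}^\sigma\divh v\,d\sigma'.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the $L^p$ norm. The norm of $L^a_\sigma L^b_x=L^a(-1,0;L^b(M))$ is $\|\cdot\|_{a,b}$. For an arbitrary finite $t_0>0$ we abbreviate $L^p_tY=L^p(0,t_0;Y)$ and $C_tY=C([0,t_0];Y)$.

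Let $\bar f=\int_{-h}^0f\,dz$ and
\begin{gather*}
V=\{v\in H^1(\Omega)^2:v|_{\Gamma_b\cup\Gamma_s}=0,\ \nH\cdot\bar v=0\},\\
V_T=\{T\in H^1(\Omega):T|_{\Gamma_s}=0\},\qquad W=L^2(-1,0;H^1_0(M)).
\end{gather*}
Let $H$ be the closure of $V$ in $L^2$, $\mathbb P$ the orthogonal projection onto $H$, and $A=-\mathbb P\Delta$ the hydrostatic Stokes operator, whose form domain is $V$. Put
\[
\cA=A+f_0\mathbb P(k\times\cdot),\qquad \cI T=\int_0^\sigma T\,d\sigma',\qquad \cB T=\nH\int_0^zT\,dz'.
\]
The system then reads
\begin{equation}\label{eq:system}
v_t+\cA v+\mathbb PL_vv=\mathbb P\cB T,\qquad T_t+A_hT+L_vT=0.
\end{equation}

For full viscosity and full diffusion, weak solutions go back to Lions, Temam and Wang \cite{LTW}, and global strong solutions to Cao and Titi \cite{CT}. Kukavica and Ziane \cite{KZ} treated no-slip conditions and variable depth, and He and Wu \cite{HW} obtained $H^2$ bounds in cylinders. Uniqueness of weak solutions was recently proved in two dimensions by Li, Liu, Titi and Wang \cite{LLTW}.

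For horizontal diffusion only, Cao, Li and Titi \cite{CLT} solved the periodic problem with $H^2$ data. Pu and Zhou lowered this to $H^1$; see the account in \cite[Section~1]{WZ}. Li and Yuan \cite{LY} considered a cylinder with a flat stress-free bottom, and assumed only that $v_0$, $T_0$, $\dz v_0$ and $\dz T_0$ are square integrable. Each of these uniqueness theorems requires a vertical derivative of the temperature.

The work closest to ours is \cite{WZ}. Theorem~4.3 there gives a unique global strong solution of \eqref{eq:mom}--\eqref{eq:bc} for data in $V\times V_T$. Under the hypothesis $\partial_\nu h=0$ on $\partial M$, it also gives persistence of $H^2$ regularity and $v\in L^2_tH^{3-\eps}$. This hypothesis excludes every basin whose bottom has a nonzero slope normal to the coast.

We improve both parts of that theorem. Theorem~\ref{thm:gwp} gives global well-posedness for $(v_0,T_0)\in V\times L^2$, with uniqueness among all weak solutions that satisfy the energy inequality. To our knowledge this is new even for a flat bottom. The momentum equation involves $T$ only through $\cI T$, and we compare two solutions in that variable. Negative vertical norms were used to prove uniqueness by Iftimie \cite{If} for the anisotropic Navier--Stokes equations. For Boussinesq systems, Larios, Lunasin and Titi \cite{LLT} used a potential of the temperature, and Dreyfuss and Houamed \cite{DH} traded vertical regularity of the temperature for that of the velocity. In those systems $w$ is as regular as $v$, whereas here it loses a horizontal derivative.

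Theorem~\ref{thm:persistence} gives persistence of $H^s$ regularity for $1\le s\le2$, with no condition on $\partial_\nu h$. Theorem~\ref{thm:sharp} determines exactly how the geometry limits the regularity of $v$ between $H^2$ and $H^3$. It shows that no space $H^s$ with $s>2$ persists in all basins. It also shows that $L^2_tH^3$ regularity, left aside in \cite[Remark~3.2]{WZ}, fails over a flat bottom. The exponent involved is the classical one for the Laplacian at an edge \cite{Da,Gr}. What has to be proved is that the constrained nonlinear evolution creates this singularity from smooth data.

The operator $A_h$ was introduced in \cite{WZ} because $\Delta_H$ produces a boundary term on a sloping bottom. Theorem~\ref{thm:cartesian} treats $\Delta_H$ itself, for bounded temperatures that vanish on the boundary of each horizontal section. We do not treat the no-flux condition for this operator, and we do not address uniqueness for velocities that are merely in $H$.

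Sections~\ref{sec:gwp}--\ref{sec:cartesian} prove these four theorems in order. Appendix~\ref{app} contains the anisotropic inequalities, the quoted results on the velocity equation, and the elliptic estimates.

\section{Construction and Uniqueness of Solutions with $L^2$ Temperature}\label{sec:gwp}

In this section we solve the linear temperature equation, estimate the vertical primitive of a difference of two temperatures, and then couple the equations. Set
\[
\cE=L^2_tD(A)\cap H^1(0,t_0;H)\subset C_tV,\qquad m_v=1+\|v\|_{H^2}^2+\|\nabla v\|_{2,4}^4 .
\]
By Lemmas~\ref{lem:aniso} and~\ref{lem:H2}, $\int_0^{t_0}m_v$ is bounded in terms of $t_0$ and $\|v\|_\cE$. Since
\[
\cB T=\nH(h\cI T)=h\cI XT+(\cI T-\sigma T)\nH h,
\]
for $T\in W$ and $\varphi\in V$ we have
\begin{equation}\label{eq:B}
\|\cB T\|\le C\|XT\|,\quad \|\cB T\|_{H^1}\le C\|XT\|_{H^1},\quad |(\cB T,\varphi)|\le C\|\cI T\|\|\nabla\varphi\|.
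\end{equation}

\begin{definition}[Weak solution]
A weak solution on $[0,t_0]$ is a pair $(v,T)\in L^2_t(V\times W)$ that is weakly continuous in $H\times L^2$, equals $(v_0,T_0)$ at $t=0$, and has the following properties. For all $\varphi\in D(A)$ and $\phi\in H^1(-1,0;H^1_0(M))$,
\begin{gather}
\tfrac d{dt}(v,\varphi)+(\nabla v,\nabla\varphi)+f_0(k\times v,\varphi)=(v,L_v\varphi)+(\cB T,\varphi),\label{eq:weakv}\\
\tfrac d{dt}(T,\phi)+(XT,X\phi)=(T,L_v\phi)\label{eq:weakT}
\end{gather}
in the sense of distributions. Moreover, for every $t$,
\[
\|v(t)\|^2+2\int_0^t\|\nabla v\|^2\le\|v_0\|^2+2\int_0^t(\cB T,v).
\]
\end{definition}

The nonlinear terms are integrable in time. Indeed, $\|v\|_{2,4}$ and $\|T\|_{2,4}$ belong to $L^4(0,t_0)$, and we have \eqref{eq:L} together with
\begin{equation}\label{eq:tri}
|(T,L_v\phi)|\le C\|T\|_{2,4}\bigl(\|v\|_{2,4}\|X\phi\|_{\infty,2}+\|\nabla v\|\|\ds\phi\|_{2,4}\bigr).
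\end{equation}

\begin{theorem}\label{thm:gwp}
For every $(v_0,T_0)\in V\times L^2(\Omega)$ and every $t_0>0$ there is exactly one weak solution. It belongs to $\cE\times(C_tL^2\cap L^2_tW)$ and satisfies
\begin{equation}\label{eq:energy}
\|T(t)\|^2+2\int_0^t\|XT\|^2=\|T_0\|^2 .
\end{equation}
The solution map from $V\times L^2$ into this space is continuous, and it is bounded on bounded sets.
\end{theorem}

Part (i) of the next lemma is the estimate of \cite[Lemma~2.6 and Section~4.4]{WZ}. A single computation gives both (i) and (ii).

\begin{lemma}[The linear temperature equation]\label{lem:linear}
Let $v\in\cE$ and $T_0\in L^2$. Then \eqref{eq:weakT} has a solution $T\in C_tL^2\cap L^2_tW$ with $T(0)=T_0$ that satisfies \eqref{eq:energy}. It has the following further properties, with $C$ depending only on $\Omega$, $t_0$ and a bound for $\|v\|_\cE$.

\textup{(i)} If $T_0\in V_T$, then $\|T\|_{L^\infty_tH^1}+\|XT\|_{L^2_tH^1}+\|T_t\|_{L^2_tL^2}\le C\|T_0\|_{H^1}$.

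\textup{(ii)} If $T_0\in H^2\cap V_T$ and $v\in L^\infty_tH^2$, then
\[
\|\ds^2T\|_{L^\infty_tL^2}+\|X\ds^2T\|_{L^2_tL^2}\le C\bigl(\|T_0\|_{H^2}+\|v\|_{L^\infty_tH^2}\|T_0\|_{H^1}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\eps=0$ in case (i) and $\eps=(1+\|v\|_{L^\infty_tH^2})^{-1}$ in case (ii), and set
\[
\langle f,g\rangle=(f,g)+(\ds f,\ds g)+\eps^2(\ds^2f,\ds^2g).
\]
We use a Galerkin basis adapted to this form, as in \cite{Te}. The one-dimensional version of the form is an inner product on $H^1(-1,0)$ if $\eps=0$, and on $H^2(-1,0)$ if $\eps>0$. Let $\chi_l$ be its eigenfunctions relative to $L^2(-1,0)$; they are smooth. Let $e_j\in H^3(M)$ be the Dirichlet eigenfunctions of $A_h$ on $M$. The $L^2$ projection $\Pi_N$ onto $\operatorname{span}\{e_j\chi_l:j,l\le N\}$ is also orthogonal for $\langle\cdot,\cdot\rangle$, and it commutes with $A_h$.

Let $T$ be the solution in this span of $T_t+A_hT+\Pi_NL_vT=0$, $T(0)=\Pi_NT_0$. Put
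\[
q=\ds T,\quad r=\eps\ds^2T,\quad E=\langle T,T\rangle+\|XT\|^2,\quad D=\langle XT,XT\rangle+\|A_hT\|^2 .
\]
Since $(L_vf,f)=0$, we have $\frac12E'+D=-(L_vT,A_hT)-I_1-I_2$, where
\begin{align*}
I_1&=(\ds v\cdot XT+\ds\omega\,q,\,q)+(\eps\ds^2\omega\,q+2\ds\omega\,r,\,r),\\
I_2&=\eps(\ds^2v\cdot XT+2\ds v\cdot Xq,\,r).
\end{align*}
Lemma~\ref{lem:aniso} and elliptic regularity on $M$ give $\|XT\|_{\infty,4}\le CD^{1/2}$ and
\[
\|XT\|_{2,4}+\|q\|_{2,4}+\|r\|_{2,4}+\eps\|q\|_{\infty,4}\le C(ED)^{1/4}.
\]
Therefore
\begin{align*}
\|L_vT\|&\le C(\|v\|_{\infty,4}+\|\omega\|_{\infty,4})(ED)^{1/4}\le C(m_vED)^{1/4},\\
|I_1|&\le C\bigl(\|\ds v\|_{\infty,2}+\|\ds\omega\|_{\infty,2}+\|\ds^2\omega\|\bigr)(ED)^{1/2}\le C(m_vED)^{1/2},\\
|I_2|&\le C\eps\bigl(\|\ds^2v\|\|XT\|_{\infty,4}+\|\ds v\|_{\infty,4}\|Xq\|\bigr)\|r\|_{2,4}\le CE^{1/4}D^{3/4}.
\end{align*}
The term $\|\ds^2\omega\|$ is absent when $\eps=0$. Young's inequality yields $E'+D\le Cm_vE$, and $E(0)\le\langle T_0,T_0\rangle+\|XT_0\|^2$. Also $\|T_t\|\le\|A_hT\|+\|L_vT\|$. Gronwall's inequality and a weak limit in $N$ prove (i) and (ii).

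A solution with the regularity in (i) satisfies \eqref{eq:energy}, so the limit does not depend on $\eps$. By \eqref{eq:energy} and linearity, the solution operator extends from $V_T$ to $L^2$.
\end{proof}

\begin{lemma}[The vertical primitive]\label{lem:primitive}
Let $v\in\cE$ and $v'\in L^\infty_tH\cap L^2_tV$. Let $T,T'\in L^2_tW$ be weakly $L^2$-continuous solutions of \eqref{eq:weakT} with velocities $v$ and $v'$. Put $u=v'-v$ and $P=\cI(T'-T)$. Then $\|P\|^2$ is absolutely continuous and
\begin{equation}\label{eq:P}
\tfrac d{dt}\|P\|^2+\|XP\|^2\le\tfrac12\|\nabla u\|^2+C\bigl(m_v+\|T'\|_{2,4}^4\bigr)\bigl(\|u\|^2+\|P\|^2\bigr).
\end{equation}
In particular, the solution in Lemma~\ref{lem:linear} is unique in this class.
\end{lemma}

\begin{proof}
The adjoint of $\cI$ is $\cI^*\psi=-\int_{-1}^\sigma\psi$, and both operators commute with $X$. For $\psi\in W$, take $\phi=\cI^*\psi$ in \eqref{eq:weakT}:
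\[
\tfrac d{dt}(P,\psi)+(XP,X\psi)=(\ds P,L_v\cI^*\psi)+(T',L_u\cI^*\psi).
\]
By \eqref{eq:tri}, $P_t\in L^2_tW'+L^{4/3}_tL^2_\sigma L^{4/3}_x$. This is the dual of $L^2_tW\cap L^4_tL^2_\sigma L^4_x$, a space that contains $P$. Mollification in time therefore shows that $\|P\|^2$ is absolutely continuous and that we may take $\psi=P$.

At almost every time $P\in H^1(-1,0;H^1_0(M))$. It vanishes at $\sigma=0$, while $\cI^*XP$ vanishes at $\sigma=-1$. Integrating by parts and using $\ds\omega=-\divh v$, we find
\begin{align*}
(\ds P,L_v\cI^*P)&=-(P\ds v,\cI^*XP)+(P,v\cdot XP)-(\omega\ds P,P)\\
&=-(P\ds v,\cI^*XP)-(\divh v,P^2).
\end{align*}
No vertical derivative of $P$ remains. The last line is at most
\[
C\|\ds v\|_{2,4}\|P\|_{2,4}\|XP\|+C\|\divh v\|_{\infty,2}\|P\|_{2,4}^2\le\tfrac14\|XP\|^2+Cm_v\|P\|^2 .
\]
For the other term, \eqref{eq:tri} and \eqref{eq:lady} give
\begin{align*}
|(T',L_u\cI^*P)|&\le C\|T'\|_{2,4}\bigl(\|u\|_{2,4}\|XP\|+\|\nabla u\|\|P\|_{2,4}\bigr)\\
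&\le\tfrac14\bigl(\|XP\|^2+\|\nabla u\|^2\bigr)+C\|T'\|_{2,4}^4\bigl(\|u\|^2+\|P\|^2\bigr).
\end{align*}
This proves \eqref{eq:P}. Uniqueness follows by taking $u=0$.
\end{proof}

\begin{proposition}[Stability]\label{prop:stability}
Let $(v,T)$ and $(v',T')$ be weak solutions with $v\in\cE$, and define $u$ and $P$ as above. Then
\[
\sup_{t\le t_0}\bigl(\|u\|^2+\|P\|^2\bigr)+\int_0^{t_0}\bigl(\|\nabla u\|^2+\|XP\|^2\bigr)\le C\bigl(\|u(0)\|^2+\|P(0)\|^2\bigr),
\]
where $C$ depends only on $\Omega$ and a bound for $\int_0^{t_0}(m_v+\|T'\|_{2,4}^4)$.
\end{proposition}

\begin{proof}
We use Serrin's weak--strong argument. By \eqref{eq:L} and approximation with the spectral projections of $A$, equation \eqref{eq:weakv} for $v'$ can be tested with $v$. The equation for $v$ holds in $L^2_tH$ and can be tested with $v'$. Combining these identities with the two energy inequalities gives
\[
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\le\|u(0)\|^2+2\int_0^t\bigl[(\cB(T'-T),u)-(L_uv,u)\bigr].
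\]
By \eqref{eq:L}, $|(L_uv,u)|\le\frac14\|\nabla u\|^2+Cm_v\|u\|^2$. Hence
\begin{equation}\label{eq:u}
\|u(t)\|^2+\frac32\int_0^t\|\nabla u\|^2\le\|u(0)\|^2+\int_0^t\bigl[Cm_v\|u\|^2+2(\cB(T'-T),u)\bigr],
\end{equation}
and \eqref{eq:B} yields
\begin{equation}\label{eq:u2}
\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le\|u(0)\|^2+C\int_0^t\bigl(m_v\|u\|^2+\|P\|^2\bigr).
\end{equation}
Add the time integral of \eqref{eq:P} and apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
We decouple the equations by a delay. Let $v^n$ solve the problem of Lemma~\ref{lem:KZ} with force
\[
F^n(t)=(\cB T^n-f_0k\times v^n)(t-1/n),\qquad F^n(t)=0\ \text{ for }t<1/n,
\]
where $T^n$ is given by Lemma~\ref{lem:linear} with velocity $v^n$. This defines $(v^n,T^n)$ on successive intervals of length $1/n$. By \eqref{eq:energy}, \eqref{eq:B} and the energy identity for $v^n$, the forces are bounded in $L^2_tL^2$ in terms of $\|v_0\|+\|T_0\|$. Hence $v^n$ is bounded in $\cE$ in terms of the norms of the data.

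By the Aubin--Lions lemma, a subsequence of $v^n$ converges in $C_tH\cap L^2_tV$ to some $v\in\cE$. We may assume that $T^n\rightharpoonup T$ in $L^2_tW\cap L^4_tL^2_\sigma L^4_x$. Estimates \eqref{eq:tri} and \eqref{eq:L} allow passage to the limit in both equations. They also show that the functions $(T^n,\phi)$ are equicontinuous, so $T$ is weakly continuous and $T(0)=T_0$. By Lemma~\ref{lem:primitive}, $T$ is the solution of Lemma~\ref{lem:linear}. This proves existence, boundedness and \eqref{eq:energy}. Uniqueness follows from Proposition~\ref{prop:stability}.

Now let $(v^n,T^n)$ be solutions whose data converge to $(v_0,T_0)$ in $V\times L^2$. By Proposition~\ref{prop:stability}, $\cI T^n\to\cI T$ in $C_tL^2$. If $t_n\to t$, it follows that
\[
T^n(t_n)\rightharpoonup T(t),\qquad 1_{(0,t_n)}XT^n\rightharpoonup1_{(0,t)}XT.
\]
By \eqref{eq:energy} both limits are strong, so $T^n\to T$ in $C_tL^2\cap L^2_tW$. For $u=v^n-v$, estimate \eqref{eq:L} gives
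\[
\|L_{v^n}u\|+\|L_uv\|\le C(m_v+m_{v^n})^{1/4}\|\nabla u\|^{1/2}\|Au\|^{1/2}.
\]
Testing the equation for $u$ with $Au$, we obtain
\[
\tfrac d{dt}\|\nabla u\|^2+\|Au\|^2\le C(m_v+m_{v^n})\|\nabla u\|^2+C\|X(T^n-T)\|^2 .
\]
Gronwall's inequality and the equation then show that $u\to0$ in $\cE$.
\end{proof}

\section{The Persistence of Regularity over Arbitrary Topography}\label{sec:persistence}

In \cite{WZ}, the second vertical derivative of $T$ is controlled through $v\in L^2_tH^{11/4}$. Section~\ref{sec:sharp} will show that this bound is false in general. We use instead Lemma~\ref{lem:linear}(ii), which needs only $v\in L^\infty_tH^2$.

In this section
\[
R=\|v_0\|_{H^2}+\|T_0\|_{H^2},
\]
and $C$ depends only on $\Omega$, $f_0$, $t_0$ and an upper bound for $\|v_0\|_{H^1}+\|T_0\|_{H^1}$.

\begin{theorem}\label{thm:persistence}
Let $1\le s\le2$, $v_0\in D(A^{s/2})$ and $T_0\in H^s\cap V_T$. Then the solution of Theorem~\ref{thm:gwp} satisfies $(v,T)\in L^\infty_tH^s$. For $s=2$,
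\begin{equation}\label{eq:tame}
\|(v,T)\|_{L^\infty_tH^2}+\|(v_t,T_t)\|_{L^2_tH^1}+\|XT\|_{L^2_tH^2}\le CR .
\end{equation}
\end{theorem}

The velocity estimate follows \cite[Propositions~3.3 and~3.4]{WZ}. We repeat the argument because we need a bound that is linear in $R$.

\begin{proposition}\label{prop:vH2}
If $s=2$, then $\|v\|_{L^\infty_tH^2}+\|v_t\|_{L^\infty_tL^2}+\|v_t\|_{L^2_tH^1}\le CR$.
\end{proposition}

\begin{proof}
The function $u=v-v_0$ satisfies
\[
\tfrac12\tfrac d{dt}\|u\|^2+\|\nabla u\|^2=-(L_uv_0,u)+(\cB T-\cA v_0-L_{v_0}v_0,u).
\]
By \eqref{eq:L}, \eqref{eq:B} and Lemma~\ref{lem:linear}(i), this gives $\frac d{dt}\|u\|^2\le Cm_{v_0}\|u\|^2+CR\|u\|$. Therefore
\[
\limsup_{\eta\downarrow0}\eta^{-1}\|v(\eta)-v_0\|\le CR.
\]
Apply \eqref{eq:u2} to $(v,T)$ and its time translate by $\eta\le1$. Lemma~\ref{lem:linear}(i) gives $\|P\|_{L^2_tL^2}\le CR\eta$. Using Gronwall's inequality, dividing by $\eta^2$ and letting $\eta\downarrow0$, we obtain the bounds for $v_t$.

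Next, $\frac d{dt}\|A^{3/4}v\|^2=2(A^{1/2}v_t,Av)$, and $\|A^{3/4}v_0\|^2\le\|A^{1/2}v_0\|\|Av_0\|\le CR$. Since $\|Av\|_{L^2_tL^2}\le C$ and $D(A^{3/4})\subset H^{3/2}$, we get $\|v\|_{H^{3/2}}^2\le CR$. Lemma~\ref{lem:aniso} now gives $\|L_vv\|\le CR$. Hence $\|\cA v\|\le CR$ by \eqref{eq:system}, and Lemma~\ref{lem:H2} completes the proof.
\end{proof}

\begin{proposition}\label{prop:TH2}
If $s=2$, then $\|T\|_{L^\infty_tH^2}+\|T_t\|_{L^2_tH^1}+\|XT\|_{L^2_tH^2}\le CR$.
\end{proposition}

\begin{proof}
Put $q=\ds T$. By Lemma~\ref{lem:linear}(ii) and Proposition~\ref{prop:vH2},
\begin{equation}\label{eq:T1}
\|\ds q\|_{L^\infty_tL^2}+\|X\ds q\|_{L^2_tL^2}\le CR .
\end{equation}
The operator $A_h$ is positive and self-adjoint on $L^2(\Omega)$, with
\[
D(A_h^{1/2})=W,\qquad D(A_h)=W\cap L^2_\sigma H^2_x,\qquad D(A_h^{3/2})\subset L^2_\sigma H^3_x.
\]
We apply its maximal $L^2$ regularity twice. The product rule and Lemma~\ref{lem:aniso} give
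\[
\|\ds L_vT\|\le C\|v\|_{H^2}\|XT\|_{H^1}+C\|\nabla v\|_{2,4}\|\ds q\|_{2,4}.
\]
By \eqref{eq:T1} and \eqref{eq:lady}, the right-hand side has norm at most $CR$ in $L^2(0,t_0)$. Since $q_t+A_hq=-\ds L_vT$ and $q(0)=\ds T_0\in W$, we obtain
\begin{equation}\label{eq:T2}
\|Xq\|_{L^\infty_tL^2}+\|A_hq\|_{L^2_tL^2}+\|q_t\|_{L^2_tL^2}\le CR .
\end{equation}

Similarly, using $\|X\omega\|_{\infty,2}\le C\|v\|_{H^2}$,
\[
\|XL_vT\|\le C\|v\|_{H^2}\|XT\|_{H^1}+C\|\nabla v\|_{2,4}\|Xq\|_{2,4}+C\|v\|_{H^2}\|q\|_{2,\infty}.
\]
The first two terms have norm at most $CR$ in $L^2(0,t_0)$. For the third, Agmon's inequality on $M$ gives $\|q\|_{2,\infty}^2\le C\|q\|\|A_hq\|$, so that
\[
\int_0^{t_0}\|v\|_{H^2}^2\|q\|_{2,\infty}^2\le CR\|v\|_{L^2_tH^2}\|A_hq\|_{L^2_tL^2}\le CR^2 .
\]
Moreover, $L_vT=v\cdot XT+\omega q$ vanishes on $\Gamma_s$, because $v$ and $q$ do. Thus $\|L_vT\|_{L^2_tW}\le CR$. As $T_0\in D(A_h)$, maximal regularity in $W$ gives
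\[
\|A_hT\|_{L^\infty_tL^2}+\|A_h^{3/2}T\|_{L^2_tL^2}+\|XT_t\|_{L^2_tL^2}\le CR .
\]
Together with \eqref{eq:T1} and \eqref{eq:T2}, this controls all the derivatives in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persistence}]
The case $s=1$ is Lemma~\ref{lem:linear}(i), and the two propositions prove \eqref{eq:tame}. For $1<s<2$ we use nonlinear interpolation in the manner of \cite{Ta,BS}.

Consider two solutions with data in a bounded subset of $V\times V_T$, and put $u=v'-v$ and $\Theta=T'-T$. By \eqref{eq:L},
\[
\tfrac12\tfrac d{dt}\|\Theta\|^2+\|X\Theta\|^2=-(L_uT,\Theta)\le\|\nabla u\|^2+\|X\Theta\|^2+C\|\nabla T\|_{2,4}^4\|\Theta\|^2 .
\]
The last coefficient is integrable by Lemma~\ref{lem:linear}(i). With Proposition~\ref{prop:stability}, this shows that on such a set the solution map is Lipschitz from $L^2$ to $C_tL^2$.

Extend $T_0$ by higher-order reflection in $\sigma$ to $\tilde T_0\in H^s\cap H^1_0(M\times\mathbb R)$. This space is the domain of $(-\Delta_D)^{s/2}$, where $\Delta_D$ is the Dirichlet Laplacian on $M\times\mathbb R$. For $0<\tau<1$ let
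\[
U_0=(v_0,T_0),\qquad U_0^\tau=\bigl((1+\tau A)^{-1}v_0,\ (1-\tau\Delta_D)^{-1}\tilde T_0\bigr).
\]
The data $U_0^\tau$ are bounded in $V\times V_T$ and admissible for \eqref{eq:tame}. By the spectral theorem, $\kappa(\tau)=\|U_0-U_0^\tau\|+\tau\|U_0^\tau\|_{H^2}$ satisfies $\int_0^1\tau^{-s-1}\kappa(\tau)^2d\tau<\infty$. The corresponding solutions obey
\[
\|U(t)-U^\tau(t)\|+\tau\|U^\tau(t)\|_{H^2}\le C\kappa(\tau),\qquad 0\le t\le t_0.
\]
Hence $U(t)$ is bounded in $(L^2,H^2)_{s/2,2}=H^s$.
\end{proof}

\section{The Sharp Spatial Regularity of the Velocity}\label{sec:sharp}

Let $\cC=\{(x,-h(x)):x\in\partial M\}$ be the bottom edge. The interior angle $\alpha\in(0,\pi)$ along $\cC$ and the critical exponent $s_*$ are given by
\[
\cos\alpha=\frac{\partial_\nu h}{\sqrt{1+|\nH h|^2}},\qquad \alpha_*=\max_{\partial M}\alpha,\qquad s_*=1+\frac\pi{\alpha_*}>2 .
\]
We put $\cV=V\cap C_c^\infty(\Omega)^2$.

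\begin{theorem}\label{thm:sharp}
\textup{(i)} Let $v_0\in D(A)$ and $T_0\in H^2\cap V_T$. Then $v\in L^2_tH^s$ for every $s\le3$ with $s<s_*$.

\textup{(ii)} Suppose that $M$ and $h$ are $C^\infty$ and that $s_*\le3$. For every $t_0>0$ there is $v_0\in\cV$ such that the solution with data $(v_0,0)$ satisfies $v\notin L^1(0,t_0;H^{s_*})$.
\end{theorem}

\begin{remark}
In a smooth basin, the conclusion of \cite{WZ} that $v\in L^2_tH^{3-\eps}$ for every $\eps>0$ therefore holds for all $H^2$ data if and only if $\partial_\nu h\ge0$ on $\partial M$. The conclusion $v\in L^2_tH^3$ holds for all such data if and only if $\partial_\nu h>0$ on $\partial M$. On the unit disk with $h=1+n(1-|x|^2)$ we have $s_*\to2$ as $n\to\infty$. Thus Theorem~\ref{thm:persistence} does not extend to any $s>2$.
\end{remark}

Below, $G$ is the scalar solution operator of Appendix~\ref{app}, and $\cS f=\cA^{-1}\mathbb Pf$ and $\cQ f$ are the velocity and the pressure gradient of the stationary problem \eqref{eq:stokes}.

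\subsection{Regularity below the critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
We may assume that $a=s-2\in(0,1]$. We have $v=\cS(\cB T-v_t-L_vv)$, and $\cB T-v_t\in L^2_tH^1$ by \eqref{eq:B} and \eqref{eq:tame}. By Lemma~\ref{lem:stokes}, it suffices to show that $L_vv\in L^2_tH^a$.

The term $L_vv$ is a sum of products $bg$, with $b\in\{v_1,v_2,\omega\}$ and $g$ a first derivative of $v$. Here $b$ is bounded in $H^1_\sigma H^1_x$ and $g$ in $H^1$, uniformly in time. Extend both to compactly supported functions on $\mathbb R^3$ in the same spaces. For every finite $p\ge2$,
\[
b\in L^\infty_\sigma L^p_x,\quad Xb\in L^\infty_\sigma L^2_x,\quad \ds b\in L^2_\sigma L^p_x,\quad g\in L^2_\sigma L^p_x\cap L^\infty_\sigma L^2_x .
\]
If $a<1$, it follows that $\nabla(bg)\in L^2_\sigma L^{2/(2-a)}_x\subset L^2_\sigma H^{a-1}_x\subset H^{a-1}(\mathbb R^3)$. Hence $L_vv\in L^\infty_tH^a$.

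If $a=1$, the case just proved gives $v\in L^2_tH^{5/2}$. Since $H^{3/2}(M)\subset W^{1,4}(M)$, we have $\|b\|_\infty+\|\nabla b\|_4\le C\|v\|_{H^{5/2}}$. Therefore $\|L_vv\|_{H^1}\le C\|v\|_{H^{5/2}}\|v\|_{H^2}$, which is square integrable in time.
\end{proof}

\subsection{Pointwise estimates at the edge}

In the rest of this section $M$ and $h$ are smooth. Near $\cC$ we use the coordinates $\xi_1=\operatorname{dist}(x,\partial M)$, $\xi_2=z+h(x)$ and $y$, the arclength parameter of the point of $\partial M$ nearest to $x$. In these coordinates $\Omega=\{\xi_1>0,\ \xi_2>0\}$.

Choose a smooth matrix $J(y)$ such that the two components of $J(y)\xi$ have orthonormal gradients on $\cC$. It maps the quadrant onto a sector of opening $\alpha(y)$. Let $(r,\vartheta)$ be the polar coordinates of $J(y)\xi$, with $\vartheta$ measured from the bisector. Then $r$ is comparable to $|\xi|$ and to the distance from $\cC$.

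Let $\mu(y)$ be smooth, with $1<\mu<2$ and $\mu\le\pi/\alpha$. The function
\[
S=r^{\mu(y)}\cos(\mu(y)\vartheta)
\]
is positive in $\Omega$ near $\cC$, and for fixed $y$ it is harmonic in the variable $J\xi$. In the coordinates $(J\xi,y)$, the part of $\Delta$ containing two derivatives in $J\xi$ is the planar Laplacian up to coefficients $O(r)$. Hence, for small $r$,
\begin{equation}\label{eq:S}
|\Delta S|\le Cr^{\mu-1}|\log r|,\qquad |\nabla S|\ge cr^{\mu-1}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
If $\max\mu<2-3/p$, then $|Gg|\le C\|g\|_p\,r^{\mu(y)}$ near $\cC$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac14)$ with $(1+\delta)\mu\le2$. Let $\bx_0\in\cC$, $\mu_0=\mu(\bx_0)$ and $\rho=|\bx-\bx_0|$. On $\Omega_R=\Omega\cap\{\rho<R\}$ the factor $R^{\mu-\mu_0}$ is comparable to $1$, because $|\mu-\mu_0|\le CR$. Put $S_R=c_0R^{-\mu_0}S$, with $c_0$ fixed so that $S_R\le1$ on $\Omega_R$. By \eqref{eq:S},
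\[
S_R^{\delta-1}|\nabla S_R|^2\ge cR^{-2}(r/R)^{(1+\delta)\mu-2}\ge cR^{-2},\qquad
\frac{|\Delta S_R|}{S_R^{\delta-1}|\nabla S_R|^2}\le Cr^{1/2}|\log r| .
\]
Hence there is $R_0>0$, independent of $\bx_0$, such that $\Delta(S_R-S_R^{1+\delta})\le-cR^{-2}$ on $\Omega_R$ for $R\le R_0$.

Suppose that $u$ is harmonic in $\Omega_R$, continuous up to the boundary, zero on $\Gamma_b\cup\Gamma_s$, and $|u|\le1$. The maximum principle gives
\begin{equation}\label{eq:harm}
|u|\le C(S_R-S_R^{1+\delta})+\rho^2/R^2\le C(\rho/R)^{\mu_0}\quad\text{in }\Omega_R .
\end{equation}

Let $R_j=2^{-j}R_0$. Write $g=\sum_{j\ge0}g_j$, where $g_0=g1_{\{\rho\ge R_0\}}$ and $g_j=g1_{\{R_j\le\rho<R_{j-1}\}}$. Comparison with the Newtonian potential in the reflected domain gives $\|Gg_j\|_\infty\le CR_j^{2-3/p}\|g\|_p$. The function $Gg_j$ is continuous on $\overline\Omega$ and harmonic in $\Omega_{R_j}$. By \eqref{eq:harm},
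\[
|Gg_j|\le CR_j^{2-3/p-\mu_0}\rho^{\mu_0}\|g\|_p\quad\text{in }\Omega.
\]
Sum over $j$, and choose $\bx_0$ with the same coordinate $y$ as $\bx$.
\end{proof}

Fix $\gamma\in(0,\frac14)$ with $1+\gamma\le\pi/\alpha_*$.

\begin{lemma}\label{lem:holder}
For $4\le p<\infty$,
\[
\|\cS f\|_{C^{1,\gamma}}+\|\Delta\cS f\|_p\le C\|f\|_p,\qquad \|\cQ f\|_{C^\gamma}\le C\bigl(\|f\|_4+\|\bar f\|_{C^\gamma}\bigr).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pointwise} with $\mu=1+\gamma$ gives $|Gg|\le Cr^{1+\gamma}\|g\|_4$. Apply the rescaled $W^{2,4}$ estimate on balls of radius $cr$, which meet at most one face. On each such ball it yields $|\nabla Gg|\le Cr^\gamma\|g\|_4$ and $[\nabla Gg]_{C^\gamma}\le C\|g\|_4$. With the usual estimate away from $\cC$, this proves $\|Gg\|_{C^{1,\gamma}}\le C\|g\|_4$.

Let $v=\cS f$. By Lemma~\ref{lem:H2}, $\dz v|_{\Gamma_b}\in H^{1/2}(M)\subset L^4(M)$ and $p_s\in H^1(M)$. The planar Stokes estimate for \eqref{eq:averaged} gives $\cQ f\in L^4$. Hence $v=G(f-f_0k\times v-\cQ f)\in C^{1,\gamma}$. All terms on the right of \eqref{eq:averaged} except $\bar f$ are now bounded in $C^\gamma$ by $C\|f\|_4$. The planar $L^p$ and Schauder estimates finish the proof.
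\end{proof}

\subsection{Time averages of solutions}

The two lemmas below reduce Theorem~\ref{thm:sharp}(ii) to a stationary problem. Fix a function $\zeta=\zeta(z)\in C_c^\infty(-\min h,0)$ with $\int\zeta=1$.

\begin{lemma}\label{lem:dense}
The space $\cV$ is dense in $H$, and $\cV+\nH C^\infty(\overline M)$ is dense in $L^p(\Omega)^2$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $F\in L^{p'}$ annihilate $\cV$. Testing with $\dz\varphi$, where $\varphi\in C_c^\infty(\Omega)^2$, shows that $F$ is independent of $z$. Testing with $\zeta U$, where $U\in C_c^\infty(M)^2$ is solenoidal, shows that $F=\nH\psi$ with $\psi\in W^{1,p'}(M)$. If $p=2$, then $F\perp H$, which proves the first claim. If $F$ also annihilates smooth gradients, then $\int_Mh\nH\psi\cdot\nH\varphi=0$ for all smooth $\varphi$. Let $\varphi$ solve the Neumann problem for $\nH\cdot(h\nH)$ with arbitrary smooth data of mean zero. It follows that $\psi$ is constant.
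\end{proof}

\begin{lemma}\label{lem:average}
Let $f\in\cV$, $t_0>0$ and $\delta>0$. There are $v_0\in\cV$ and $\eta\in C_c^\infty(0,t_0)$ such that the solution with data $(v_0,0)$ satisfies
\[
\int_0^{t_0}\eta v\,dt=\cS\tilde f\quad\text{for some $\tilde f$ with }\|\tilde f-f\|_{C^\gamma}<\delta .
\]
\end{lemma}

\begin{proof}
The operator $-\cA$ generates an analytic contraction semigroup on $H$. For $\eta\in C_c^\infty(0,t_0)$, the operator $K_\eta=\int\eta'e^{-t\cA}dt$ is therefore bounded from $H$ to $D(A)\subset C^\gamma$. As $\eta$ runs through an approximate identity concentrating at $0$,
\[
K_\eta\cA^{-1}f=\int\eta\,e^{-t\cA}f\,dt\to f\quad\text{in }D(A).
\]
By Lemma~\ref{lem:dense}, we can thus fix $\eta$ and then $\phi\in\cV$ with $\|K_\eta\phi-f\|_{C^\gamma}<\delta$.

Let $v=v^\eps$ be the solution with data $(\eps\phi,0)$; its temperature is zero. By \eqref{eq:tame}, $v$ is $O(\eps)$ in $L^\infty_tH^2$ and $v_t$ is $O(\eps)$ in $L^2_tL^4$. Also
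\[
\|L_vv\|_4\le C(\|v\|_{12}+\|\omega\|_{12})\|\nabla v\|_6\le C\eps^2.
\]
Since $v=-\cS(v_t+L_vv)$, Lemma~\ref{lem:holder} shows that $v$ is $O(\eps)$ in $L^2_tC^{1,\gamma}$. Hence $L_vv$ is $O(\eps^2)$ in $L^1_tC^\gamma$.

By Duhamel's formula, $\eps^{-1}v^\eps\to e^{-t\cA}\phi$ in $C_tL^2$. Interpolation with the $H^2$ bound gives convergence in $C_tC^\gamma$. Finally,
\[
\int\eps^{-1}\eta\,v\,dt=\cS f^\eps,\qquad f^\eps=\eps^{-1}\int(\eta'v-\eta L_vv)\,dt\to K_\eta\phi\quad\text{in }C^\gamma .
\]
Take $\eps$ small and replace $\eta$ by $\eps^{-1}\eta$.
\end{proof}

\subsection{Failure at the critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
If $v\in L^1_tH^{s_*}$, then $\int\eta v\,dt\in H^{s_*}$. By Lemma~\ref{lem:average}, it is enough to find $f\in\cV$ such that $\cS\tilde f\notin H^{s_*}$ for all $\tilde f$ close to $f$ in $C^\gamma$. Let $\bx_*=(x_*,-h(x_*))$ be a point of $\cC$ where $\alpha=\alpha_*$, and take $y=0$ there. For a function $u$ we write $u_{12}=\partial_{\xi_1}\partial_{\xi_2}u$.

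\medskip
\emph{Case 1: $\alpha_*>\pi/2$.} Choose $\mu$ with $\mu=\pi/\alpha$ near $y=0$, so that $\mu(0)=s_*-1$. Choose $p\ge4$ with $\max\mu<2-3/p$. Let $u^*=\chi S$, where $\chi$ is a cutoff with small support that equals $1$ near $\bx_*$. Then $u^*\in H^2\cap C^1(\overline\Omega)$ satisfies the velocity boundary conditions, and $\Delta u^*$ is bounded by \eqref{eq:S}. By \eqref{eq:leibniz}, $\Delta_H\overline{u^*}$ is bounded as well. Thus
\[
v^*=(u^*-\zeta\,\overline{u^*},\,0)
\]
has zero vertical integral, belongs to $D(A)$, and equals $\cS f^*$ for a bounded $f^*$. Its first component is $S$ near $\bx_*$.

The operator $\cS$ annihilates $\nH C^\infty(\overline M)$. By Lemmas~\ref{lem:dense} and~\ref{lem:holder}, we can choose $f\in\cV$ so that $\|\Delta(\cS\tilde f-v^*)\|_p$ is as small as we like for all $\tilde f$ close to $f$. By Lemma~\ref{lem:pointwise}, the first component $u$ of $\cS\tilde f$ then satisfies
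\[
u\ge S-\tfrac14r^{\mu}\ge\tfrac14r^\mu\qquad\text{near $\bx_*$, for }|\vartheta|\le\alpha/3 .
\]
Since $0\le\mu(y)-\mu(0)\le C|y|$, it follows that
\begin{equation}\label{eq:diverge}
\int r^{-2s_*}u^2\ge c\int_{|y|<r_0}\int_0^{r_0}r^{2(\mu(y)-\mu(0))-1}\,dr\,dy=\infty .
\end{equation}

On the other hand, $u$ vanishes on both faces, so $u=\int_0^{\xi_1}\int_0^{\xi_2}u_{12}$. Hence $u(\xi,y)^2\le C|\xi|^2\int_{|\xi'|<|\xi|}u_{12}^2\,d\xi'$. As $s_*>2$, Fubini's theorem gives
\[
\int|\xi|^{-2s_*}u^2\le C\int|\xi|^{-2(s_*-2)}u_{12}^2
\]
on a tube around $\cC$. Since $0<s_*-2<1$, the fractional Hardy inequality on the planar slices bounds the last integral by $C\|u\|_{H^{s_*}}^2$. By \eqref{eq:diverge}, $u\notin H^{s_*}$.

\medskip
\emph{Case 2: $\alpha_*=\pi/2$.} We first prove the following implication for functions vanishing on $\Gamma_b\cup\Gamma_s$:
\begin{equation}\label{eq:compat}
u\in H^3\ \text{ and }\ \Delta u\in C(\overline\Omega)\quad\Longrightarrow\quad\Delta u(\bx_*)=0 .
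\end{equation}
Except for $u_{12}$, each first or second derivative of $u$ in $(\xi,y)$ is an $H^1$ function that vanishes on one of the faces. By Hardy's inequality, its quotient by $|\xi|$ is in $L^2$. The logarithmic Hardy inequality on the planar slices gives $u_{12}/(|\xi|\log|\xi|)\in L^2$. The coefficient of $u_{12}$ in $\Delta u$ is $2\nabla\xi_1\cdot\nabla\xi_2=O(|\xi|+|y|)$. On
\[
Z_\eps=\{|y|<\eps,\ e^{-1/\eps}<|\xi|<r_0\}
\]
we have $|y\log|\xi||\le1$. Thus $|\Delta u|/|\xi|$ is bounded on $Z_\eps$ by an $L^2$ function independent of $\eps$, and $\int_{Z_\eps}|\Delta u|^2|\xi|^{-2}\to0$. If $\Delta u(\bx_*)\neq0$ and $r_0$ is small, this integral is at least $c\eps(\eps^{-1}+\log r_0)$. This contradiction proves \eqref{eq:compat}.

By Lemma~\ref{lem:holder}, $\Delta\cS\tilde f$ is continuous when $\tilde f\in C^\gamma$. Its value at $\bx_*$ is $\cQ\tilde f(x_*)-\tilde f(\bx_*)$, which depends continuously on $\tilde f\in C^\gamma$. It therefore remains to find $f\in\cV$ with $\cQ f(x_*)\ne0$.

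Choose $\psi\in C^\infty(\overline M)$ with $\partial_\nu\psi=0$ on $\partial M$ and $\nH\psi(x_*)\ne0$. Let $d\in C^\infty(\overline M)$ equal $\xi_1$ near $\partial M$, and put
\[
U=\tfrac16\nH^\perp\bigl(d^3h\,\nH\psi\cdot\nH^\perp d\bigr),\qquad
b=\frac{\Delta_HU-f_0k\times U-h\nH\psi}{1+|\nH h|^2}.
\]
The field $U$ is solenoidal. On $\partial M$ we have $U=0$ and $\Delta_HU=h\nH\psi$, so $b=0$ there. Take $\beta\in C_c^\infty([0,\min h))$ with $\beta(0)=0$, $\beta'(0)=1$ and $\int\beta=0$. Then $v^*=\zeta U+\beta(z+h)\,b$ belongs to $D(A)$, with $\overline{v^*}=U$ and $\dz v^*|_{\Gamma_b}=b$. Set
\[
f^*=-\Delta v^*+f_0k\times v^*+\nH\psi .
\]
Then $\cQ f^*=\nH\psi$, and $\overline{f^*}=0$ by \eqref{eq:leibniz}. Let $g_n\in C_c^\infty(\Omega)^2$ tend to $f^*$ in $L^4$. The fields $f_n=g_n-\zeta\overline{g_n}\in\cV$ have zero vertical integral and also tend to $f^*$ in $L^4$. By Lemma~\ref{lem:holder}, $\cQ f_n(x_*)\to\nH\psi(x_*)\ne0$.
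\end{proof}

\section{Extension to the Cartesian Horizontal Laplacian}\label{sec:cartesian}

We return to a general $C^3$ basin and replace \eqref{eq:temp} by
\begin{equation}\label{eq:cart}
T_t+\nabla\cdot(\bv T)-\Delta_HT=0,\qquad \bv=(v,w).
\end{equation}
Fix $\ell>\max h$, put $Z=M\times(-\ell,0)$, and extend functions on $\Omega$ by zero to $Z$. The Dirichlet condition on the horizontal sections of $\Omega$ is expressed by the space
\[
W_c=\{T\in L^2(-\ell,0;H^1_0(M)):T=0\text{ a.e. in }Z\setminus\Omega\}.
\]
For constant depth this is the condition in \eqref{eq:bc}. By a solution of \eqref{eq:cart} we mean a bounded function $T\in L^2_tW_c$ that satisfies the equation and the initial condition against test functions in $C_c^\infty(\Omega\times[0,t_0))$.

\begin{theorem}\label{thm:cartesian}
Let $(v_0,T_0)\in V\times L^\infty(\Omega)$ and $t_0>0$. The momentum equation in \eqref{eq:system}, coupled with \eqref{eq:cart}, has exactly one solution with $v\in\cE$.
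\end{theorem}

Vertical integration no longer commutes with the diffusion, because the sections depend on $z$. They do, however, increase with $z$. This monotonicity will give a bound on the vertical variation of solutions of the adjoint equation.

For $v\in\cE$, the extended field $\bv$ is solenoidal and belongs to $L^2_tH^1(Z)$. Put
\[
a_1(x,t)=\|\nabla v\|_{L^2_z},\qquad a_2(x,t)=\|\nabla v\|_{L^\infty_z}.
\]
Minkowski's inequality and the Sobolev embedding on $(-h(x),0)$ give
\begin{equation}\label{eq:a}
|\bv|\le Ca_1,\qquad|\dz\bv|\le Ca_2,\qquad\|a_1\|_{L^4(M)}^4+\|a_2\|_{L^2(M)}^2\le Cm_v .
\end{equation}
We shall use the commutator lemma of DiPerna and Lions \cite[Lemma~II.1]{DL}. It states that if $\bv\in L^2_tH^1$ is solenoidal, $f\in L^2_tL^2$, and $f_\eps$ denotes spatial mollification, then $\nabla\cdot(\bv f)_\eps-\bv\cdot\nabla f_\eps\to0$ in $L^1_tL^1_{\rm loc}$.

\begin{lemma}\label{lem:cartunique}
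For given $v\in\cE$ and $T_0\in L^\infty$, equation \eqref{eq:cart} has at most one solution.
\end{lemma}

\begin{proof}
Let $T_0=0$. The commutator lemma shows that $T^2$ is a subsolution of \eqref{eq:cart}. Thus, for nonnegative $\chi\in H^1_0(\Omega)$ and almost every $t$,
\[
\int_\Omega T(t)^2\chi\le\int_0^t\!\!\int_\Omega\bigl(T^2\bv\cdot\nabla\chi-\nH T^2\cdot\nH\chi\bigr).
\]
Cutoffs at $\Gamma_t$ and $\Gamma_s$ can be removed by Hardy's inequality, since $w$ vanishes on $\Gamma_t$ and $v$, $T$ vanish on $\Gamma_s$. We may therefore take $\chi=\beta((z+h)/\eps)$, where $\beta$ is smooth and concave, $\beta(0)=0$, and $\beta=1$ on $[1,\infty)$. The transport term tends to zero with $\eps$, because $\bv/(z+h)\in L^2$. By concavity, the diffusion term satisfies
\[
\int_0^t\!\!\int_\Omega T^2\Delta_H\chi\le C\int_Mj_\eps|\Delta_Hh|,\qquad j_\eps(x)=\frac1\eps\int_0^t\!\!\int_{-h}^{-h+\eps}T^2 .
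\]
The functions $j_\eps$ are uniformly bounded. Near a point of $M$ where $\nH h\ne0$, horizontal segments of length $C\eps$ in a fixed direction lead from the layer $\{0<z+h<\eps\}$ out of $\Omega$. Poincar\'e's inequality on these segments shows that the integral of $j_\eps$ over a neighborhood of that point is $O(\eps)$. Finally, $\Delta_Hh=0$ almost everywhere on $\{\nH h=0\}$. Hence $\int_Mj_\eps|\Delta_Hh|\to0$, and $T=0$.
\end{proof}

We construct the solution by penalization. Let $K_n=n\min(z+h,0)^2$, so that $K_n=0$ in $\Omega$ and $\dz K_n\le0$. Choose $T_0^n\in C_c^\infty(\Omega)$ with $T_0^n\to T_0$ in $L^2$ and $|T_0^n|\le\|T_0\|_\infty$. Solve
\begin{equation}\label{eq:penal}
\partial_tT_n+\bv\cdot\nabla T_n-\Delta_HT_n+K_nT_n=0\ \text{ in }Z,\qquad T_n(0)=T_0^n,
\end{equation}
with $T_n=0$ on the side of $Z$. The proof of Lemma~\ref{lem:linear}(i) applies in the cylinder $Z$, because it uses only the norms controlled by \eqref{eq:a}. It also allows a $C^1$ potential and a source in $L^2_tH^1$, with constants depending on them.

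Testing \eqref{eq:penal} with $(\pm T_n-\|T_0\|_\infty)_+$ and with $T_n$ gives
\begin{equation}\label{eq:penalbounds}
|T_n|\le\|T_0\|_\infty,\qquad 2\int_0^{t_0}\!\!\int_Z\bigl(|\nH T_n|^2+K_nT_n^2\bigr)\le\|T_0^n\|^2 .
\end{equation}
Every weak limit of $T_n$ vanishes outside $\Omega$ and solves \eqref{eq:cart}. By Lemma~\ref{lem:cartunique}, the whole sequence converges weakly to the unique solution.

\begin{proposition}\label{prop:dual}
Let $T,T'$ solve \eqref{eq:cart} with velocities $v,v'\in\cE$ and the same initial value $T_0$. Put $u=v'-v$ and $g=w'-w$. For $0<\tau\le t_0$,
\[
\Bigl|\int_0^\tau(T'-T,g)\Bigr|\le C\tau^{1/2}\|T_0\|_\infty N^2,\qquad N^2=\int_0^\tau\|\nabla u\|^2,
\]
where $C$ depends only on $\Omega$, $t_0$ and a bound for $\|v\|_\cE$.
\end{proposition}

\begin{proof}
Let $\phi$ solve the adjoint problem
\[
-\phi_t-\bv\cdot\nabla\phi-\Delta_H\phi+K_n\phi=g\ \text{ in }Z,\qquad\phi(\tau)=0,
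\]
with $\phi=0$ on the side. It has the regularity of Lemma~\ref{lem:linear}(i). It vanishes for $z<-\max h$, where $\bv$ and $g$ are zero. The energy estimate gives $\|\nH\phi\|_{L^2(0,\tau;L^2)}\le C\tau^{1/2}N$. For the penalized solutions,
\begin{equation}\label{eq:duality}
\int_0^\tau(T_n'-T_n,g)=\int_0^\tau(T_n',\,u\cdot\nH\phi+g\,\dz\phi).
\end{equation}

Put $q=\dz\phi$. Differentiating the equation and applying the commutator lemma, we obtain Kato's inequality
\[
-|q|_t-\nabla\cdot(\bv|q|)-\Delta_H|q|+K_n|q|\le|\dz v||\nH\phi|+|\dz w||q|+|\dz g|-(\dz K_n)|\phi| .
\]
Here we used the sign of $\dz K_n$. We now integrate in $z$; a cutoff at the top is removed by Hardy's inequality for $w$. The penalization drops out, because
\[
-\int_{-\ell}^0(\dz K_n)|\phi|\,dz=\int_{-\ell}^0K_n\dz|\phi|\,dz\le\int_{-\ell}^0K_n|q|\,dz .
\]
Thus $\Lambda=\int_{-\ell}^0|q|\,dz\in L^\infty_tL^2(M)\cap L^2_tH^1_0(M)$ satisfies
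\[
-\Lambda_t-\Delta_H\Lambda\le\nH\cdot\int_{-\ell}^0v|q|\,dz+a_1\|\nH\phi\|_{L^2_z}+Ca_2\Lambda+C\|\nabla u\|_{L^2_z}
\]
in distributions, with zero terminal value. Test with $\Lambda\ge0$, after mollifying in time. With the norms of $a_1$, $a_2$ and $\Lambda$ taken on $M$, the right-hand side contributes at most
\[
C\|a_1\|_4\|\Lambda\|_4\bigl(\|\nH\Lambda\|+\|\nH\phi\|\bigr)+C\|a_2\|_2\|\Lambda\|_4^2+C\|\nabla u\|\|\Lambda\| .
\]
Ladyzhenskaya's inequality and \eqref{eq:a} give
\[
\|\Lambda(t)\|^2\le C\int_t^\tau\bigl(m_v\|\Lambda\|^2+\|\nH\phi\|^2+\|\nabla u\|^2\bigr).
\]
Hence $\|\Lambda(t)\|\le CN$ for almost every $t$, uniformly in $n$. Since $|g|\le C\|\nabla u\|_{L^2_z}$, the absolute value of \eqref{eq:duality} is at most
\[
C\|T_0\|_\infty\int_0^\tau\|\nabla u\|\bigl(\|\nH\phi\|+\|\Lambda\|\bigr)\le C\tau^{1/2}\|T_0\|_\infty N^2 .
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartesian}]
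We have $\cB T=\int_0^z\nH T\,dz'$, so \eqref{eq:penalbounds} bounds $\cB T$ in $L^2_tL^2$ independently of the velocity. The delay construction in the proof of Theorem~\ref{thm:gwp} therefore gives a solution.

Consider two solutions with the same data. Since $\nH\cdot u=-\dz g$, two integrations by parts give $(\cB(T'-T),u)=-(T'-T,g)$. Inequality \eqref{eq:u} uses only the momentum equation. Together with Proposition~\ref{prop:dual}, it yields
\[
\|u(\tau)\|^2+N^2\le C\int_0^\tau m_v\|u\|^2+C\tau^{1/2}\|T_0\|_\infty N^2 .
\]
The last term is absorbed for $\tau\le\tau_0$, with $\tau_0>0$ small. Thus $u=0$ on $[0,\tau_0]$, and $T'=T$ there by Lemma~\ref{lem:cartunique}. The temperature is weakly continuous in time and bounded by $\|T_0\|_\infty$, so the argument can be repeated with the same step $\tau_0$.
\end{proof}

\appendix
\section{Analytic Tools}\label{app}

\begin{lemma}[Anisotropic inequalities]\label{lem:aniso}
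For $p\in\{2,4\}$,
\begin{equation}\label{eq:lady}
\begin{gathered}
\|f\|_{2,4}^2\le C\|f\|(\|f\|+\|Xf\|),\qquad\|f\|_{\infty,p}\le C(\|f\|_{2,p}+\|\ds f\|_{2,p}),\\
\|f\|_{2,4}\le C\|f\|_{H^{1/2}},\qquad\|f\|_{\infty,4}\le C\|f\|_{H^1}.
\end{gathered}
\end{equation}
For $v\in V$ we have $\|v\|_{\infty,p}+\|\omega(v)\|_{\infty,p}\le C\|\nabla v\|_{2,p}$, and consequently
\begin{equation}\label{eq:L}
\|L_vf\|\le C\|\nabla v\|_{2,4}\|\nabla f\|_{2,4},\qquad|(L_vf,g)|\le C\|\nabla v\|\|\nabla f\|_{2,4}\|g\|_{2,4}.
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{eq:lady} follow from Ladyzhenskaya's inequality on $M$, the Sobolev embedding in $\sigma$, the embedding $H^{1/2}(M)\subset L^4(M)$ and the trace theorem. The bounds for $v$ and $\omega$ follow by integrating from $\sigma=-1$. H\"older's inequality then gives \eqref{eq:L}.
\end{proof}

For $f\in L^2(\Omega)^2$, consider the problem
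\begin{equation}\label{eq:stokes}
-\Delta v+f_0k\times v+\nH p_s=f,\qquad v\in V,\qquad\dz v|_{\Gamma_t}=0,
\end{equation}
where $p_s=p_s(x)$ has mean zero. It has a unique variational solution, and we write $v=\cS f$ and $\nH p_s=\cQ f$.

We quote the next two results. They are the same results on the velocity equation that are used in \cite[Lemma~A.4 and Section~4.3]{WZ}, and neither involves a condition on $\partial_\nu h$. In the first, the Coriolis term is moved to the right-hand side using the energy estimate.

\begin{lemma}[\cite{Zi,HTZ}]\label{lem:H2}
The solution of \eqref{eq:stokes} satisfies $\|v\|_{H^2}+\|p_s\|_{H^1(M)}\le C\|f\|$. In particular, $D(\cA)=D(A)=\{v\in H^2\cap V:\dz v|_{\Gamma_t}=0\}$.
\end{lemma}

\begin{lemma}[\cite{KZ}]\label{lem:KZ}
For $v_0\in V$ and $F\in L^2_tL^2$, the problem
\[
v_t+Av+\mathbb PL_vv=\mathbb PF,\qquad v(0)=v_0,
\]
has a unique solution $v\in\cE$. Its norm is bounded in terms of $\Omega$, $t_0$, $\|v_0\|_{H^1}$ and $\|F\|_{L^2_tL^2}$.
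\end{lemma}

We also use two classical planar estimates.

First, let $\Sigma$ be a bounded convex plane domain that is smooth except for one straight corner of opening $\alpha$. If $0\le a<\pi/\alpha-1$, then $\Delta:H^{2+a}\cap H^1_0(\Sigma)\to H^a(\Sigma)$ is an isomorphism; see \cite[\S14]{Da} and \cite{Gr}.

Second, for the Stokes system on $M$ with zero Dirichlet data, the map from the force to the pressure gradient is bounded on $H^a(M)$ for $0\le a\le1$, on $L^p(M)$ for $1<p<\infty$, and on $C^\gamma(\overline M)$ for $0<\gamma<1$; see \cite{ADN} and \cite[Chapter~IV]{Ga}.

Let $u=Gg$ be the variational solution of $-\Delta u=g$ with $u|_{\Gamma_b\cup\Gamma_s}=0$ and $\dz u|_{\Gamma_t}=0$. Even reflection across $\Gamma_t$ turns this into the Dirichlet problem on $\{x\in M,\ |z|<h\}$, whose only edges are $\cC$ and its mirror image.

\begin{lemma}[Scalar estimate for a variable angle]\label{lem:scalar}
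If $0\le a\le1$ and $a<s_*-2$, then $\|Gg\|_{H^{2+a}}\le C\|g\|_{H^a}$.
\end{lemma}

\begin{proof}
This is classical for smooth faces \cite{Da}; we check that $C^3$ suffices. Consider first the Dirichlet problem on $\Sigma\times\mathbb T$, where the corner of $\Sigma$ has opening at most $\alpha_*$. The Fourier coefficients satisfy $(n^2-\Delta)u_n=g_n$. The energy estimate and the planar $H^2$ estimate give $n^2\|u_n\|+\|u_n\|_{H^2}\le C\|g_n\|$. By interpolation, $n^2\|u_n\|_{H^a}\le C|n|^a\|g_n\|$. The planar isomorphism now yields
\[
\|u_n\|_{H^{2+a}}+|n|^{2+a}\|u_n\|\le C\bigl(\|g_n\|_{H^a}+|n|^a\|g_n\|\bigr).
\]
Hence $\Delta:H^{2+a}\cap H^1_0\to H^a$ is an isomorphism on $\Sigma\times\mathbb T$.

Even reflection is bounded on $H^a$, and away from the edges the usual estimates apply. Near a point of an edge, straighten both faces by a $C^3$ map whose derivative at that point is orthogonal, and then dilate by $1/\delta$. On the unit ball the Laplacian becomes $\Delta+\mathcal R$, where $\mathcal R$ is a second-order operator whose coefficients have $C^1$ norm $O(\delta)$. Cut off these coefficients. For small $\delta$, the operator $\Delta+\mathcal R$ on $\Sigma\times\mathbb T$ is an isomorphism $H^1_0\to H^{-1}$, and also $H^{2+b}\cap H^1_0\to H^b$ for $b=0$ and $b=a$. Apply this to a cutoff of $Gg$, first with $b=0$ and then with $b=a$. A finite covering completes the proof.
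\end{proof}

The last lemma extends \cite[Lemma~A.5]{WZ}, whose averaging argument we follow, to arbitrary angles. For $u\in H^2(\Omega)$ satisfying the velocity boundary conditions, Leibniz' rule gives
\begin{equation}\label{eq:leibniz}
\overline{\Delta u}=\Delta_H\bar u-(1+|\nH h|^2)\,\dz u|_{\Gamma_b}.
\end{equation}
For the solution of \eqref{eq:stokes}, the field $\bar v$ is solenoidal, vanishes on $\partial M$, and therefore solves the planar Stokes system
\begin{equation}\label{eq:averaged}
-\Delta_H\bar v+\nH(hp_s)=\bar f-f_0k\times\bar v-(1+|\nH h|^2)\,\dz v|_{\Gamma_b}+p_s\nH h .
\end{equation}

\begin{lemma}[Hydrostatic Stokes estimate for a variable angle]\label{lem:stokes}
If $0\le a\le1$ and $a<s_*-2$, then $\|\cS f\|_{H^{2+a}}+\|\cQ f\|_{H^a(M)}\le C\|f\|_{H^a}$.
\end{lemma}

\begin{proof}
Suppose that $v=\cS f\in H^{2+b}$ with $0\le b\le\frac12$, and put $b'=\min(a,b+\frac12)$. By the trace theorem, the right-hand side of \eqref{eq:averaged} lies in $H^{b'}(M)$. Hence so does $\cQ f$. Lemma~\ref{lem:scalar} gives $v=G(f-f_0k\times v-\cQ f)\in H^{2+b'}$, with the corresponding bound. Lemma~\ref{lem:H2} provides the starting value $b=0$, and two steps reach $a$.
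\end{proof}

\end{document}
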